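\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[DIV=11, headinclude=true]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The exact growth condition for normalizing sequences]{The exact growth condition for normalizing sequences of conservative maps}
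\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gou\"ezel proved that the normalizing sequence in a nondegenerate limit
theorem for Birkhoff sums of a conservative map satisfies $B_n=e^{o(n)}$, and
he gave examples with $B_n=e^{n^\alpha}$ for $\alpha<1$. We determine exactly
which growths occur: a nondecreasing sequence tending to infinity is a
normalizing sequence, or the running maximum of one, if and only if
$\sup_n B_{n+k}/B_n=e^{o(k)}$. In particular, a nondecreasing normalizing
sequence can double in one step infinitely often, which answers a question
left open by Gou\"ezel. When convergence is required for every absolutely
continuous initial probability, the exact condition is $B_{n+1}/B_n\to1$, and
every limit law occurs with every such sequence.
\end{abstract}

\maketitle

Consider a conservative non-singular map $T$ of a $\sigma$-finite measure
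space $(X,m)$, a probability measure $P\ll m$, and a measurable function
$f:X\to\R$, with Birkhoff sums $S_nf=\sum_{k=0}^{n-1}f\circ T^k$. We call a
positive sequence $B_n\to\infty$ \emph{normalizing} if, for some choice of
these data, $S_nf/B_n$ converges in distribution under $P$ to a real random
variable $Z$ which is not almost surely constant. The growth of $B_n$ is
recorded by its running maximum $M_n=\max(B_0,\dotsc,B_n)$.

The question of how a normalizing sequence can grow was raised by
Gou\"ezel~\cite{G}. To our knowledge, the following results are the best
available.
\begin{enumerate}
\item If $T$ preserves $P$, then $B_{n+1}/B_n\to1$ and $B_n$ is bounded by a
    polynomial \cite[Proposition~1.1]{G}. There is no constraint on the limit
    law in this case, by a theorem of Thouvenot and Weiss~\cite{TW}; see
    Aaronson and Weiss~\cite{AW} for positive functions.
\item For every conservative map, $B_n=o(e^{\rho n})$ for all $\rho>0$
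    \cite[Theorem~2.1]{G}. One step of the proof is the inequality
    $M_{n+1}\leq CM_n$ \cite[Lemma~2.3]{G}. Whether $C$ can be taken
    arbitrarily close to $1$, for large $n$, is left open there.
\item For $\alpha\in(0,1)$, the sequence $e^{n^\alpha}$ is normalizing, with
    a limit that has an atom of mass $\alpha$ at $0$
    \cite[Theorem~3.3]{G}. A variant of this example oscillates with period
    two, so that $B_{n+1}/B_n\not\to1$, although $M_{n+1}/M_n\to1$
    \cite[Remark~3.6]{G}.
\end{enumerate}

The aim of this note is to replace the upper bound and the examples with a
necessary and sufficient condition. Say that a positive nondecreasing sequence
$M_n$ is \emph{uniformly subexponential} if, for every $\rho>0$, there is a
constant $C_\rho$ such that
\[
  M_{n+k}\leq C_\rho\, e^{\rho k}M_n\qquad\text{for all }n,k\geq0.
\]
Gou\"ezel's theorem is the case $n=0$ of this inequality. Our main result,
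Theorem~\ref{thm:main}, states that \emph{the running maximum of any
normalizing sequence is uniformly subexponential, and conversely every
uniformly subexponential sequence tending to infinity is normalizing}, for an
invertible ergodic measure-preserving map.

For instance, if $E\subset\N$ is infinite and $c>1$, then
$B_n=c^{\#(E\cap[0,n))}$ is normalizing if and only if $E$ has upper Banach
density zero. Taking for $E$ the set of squares answers the question in~(2) in
the negative. Taking $E=\bigcup_j[2^{2^j},2^{2^j}+j)$ gives a sequence of size
$n^{o(1)}$, with bounded ratios, which is not normalizing.

We first treat a simpler problem, in which convergence is required for all
$P\ll m$ (Proposition~\ref{prop:strong}). The necessary condition in the main
theorem then comes from a quantitative bound adapted to each system
(Theorem~\ref{thm:quant}). The converse, which is the main part of the work,
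is proved in Section~\ref{sec:construction}. For sequences that are not
monotone, the main theorem describes the possible running maxima rather than
the sequences themselves; Remark~\ref{rmk:nonmonotone} shows that such
sequences are subject to further constraints, unrelated to their size.

\section{The case of convergence for all initial measures}

We will use several times that, if $Z$ is not almost surely $0$, the function
\[
  \Psi(c)=\E\arctan(c\abs{Z})
\]
is strictly increasing on $[0,\infty)$.

\begin{prop}
\label{prop:strong}
Let $B_n\to\infty$ be a positive sequence, and let $Z$ be a real random
variable which is not almost surely $0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a conservative map $T$ and a function $f$ such that
    $S_nf/B_n\to Z$ in distribution under every probability measure $P\ll m$.
\item[(ii)] $B_{n+1}/B_n\to1$.
\end{enumerate}
In this case, $T$ can be chosen ergodic and measure-preserving. If moreover
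$B_n$ is nondecreasing and $Z\geq0$, one can take $f\geq0$.
\end{prop}

The construction follows \cite[Theorem~3.3 and Remark~3.5]{G}, with much
longer excursions, whose lengths are adapted to $B_n$.

\begin{proof}
Assume (i), and apply it to $P$ and to $T_*P$. As
$S_{n+1}f=f+S_nf\circ T$, both $S_{n+1}f/B_n$ and $S_{n+1}f/B_{n+1}$ tend to
$Z$ under $P$. If one of the ratios $B_{n+1}/B_n$, $B_n/B_{n+1}$ exceeded some
$c>1$ infinitely often, we would get $\Psi(1)\geq\Psi(c)$, which is false.

Assume (ii). Let $(\iota_r,\xi_r)_{r\geq0}$ be i.i.d.\ pairs, realized as the
coordinates on a product space $\Omega$. Here $\xi_r$ has the law of $Z$, and
$\iota_r$ is a positive integer, independent of $\xi_r$, with
$\Pbb(\iota_r\geq j)=1/j$. Given positive integers $t_1<t_2<\dotsb$, let $T$
be the tower map over the shift on
\[
  X=\{(\omega,u)\in\Omega\times\N : u<t_{\iota_0(\omega)}\}.
\]
It preserves the natural measure $m$, and it is conservative and ergodic. Let
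$P_0$ be the restriction of $m$ to the base, and put
$f(\omega,u)=\xi_0(\omega)(B_{u+1}-B_u)$.

Define
\[
  r_j=\min\{r:\iota_r\geq j\},\qquad
  \tau_j=\sum_{r<r_j}t_{\iota_r},\qquad
  V_j=\sum_{r<r_j}\xi_r(B_{t_{\iota_r}}-B_0).
\]
These variables are finite almost surely, and their definition only involves
$t_1,\dotsc,t_{j-1}$. By (ii), we can therefore choose $t_j$ inductively so
large that, for each $n\geq t_j$, the inequalities
\[
  \tau_j\leq n,\qquad \abs{V_j}\leq B_n/j,\qquad
  \abs{B_{n-\tau_j}-B_0-B_n}\leq B_n/j
\]
hold together with probability at least $1-1/j$.

Let $t_j\leq n<t_{j+1}$. With probability $j/(j+1)$, we have
$\iota_{r_j}\geq j+1$. If this happens and $\tau_j\leq n$, the excursion that
starts at time $\tau_j$ is still running at time $n$, so that
$S_nf=V_j+\xi_{r_j}(B_{n-\tau_j}-B_0)$. Hence
\[
  P_0\bigl(\abs{S_nf/B_n-\xi_{r_j}}\leq(1+\abs{\xi_{r_j}})/j\bigr)\geq1-2/j.
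\]
Since $\xi_{r_j}$ has the law of $Z$, this proves the convergence under $P_0$.

Next, let $P$ be the normalized restriction of $m$ to a set of positive
measure defined by prescribing $u,\iota_0,\dotsc,\iota_r$ and a measurable
condition on $\xi_0,\dotsc,\xi_r$. Then $T^k_*P=P_0$ for some $k$. Since
$S_nf=S_kf+S_{n-k}f\circ T^k$ and $B_{n-k}\sim B_n$, the convergence holds
under $P$. Convex combinations of such measures are dense in total variation
among the probabilities $P\ll m$, which gives (i).
\end{proof}

\begin{rmk}
It follows already that no particular subexponential sequence bounds all
normalizing sequences, even for a Gaussian limit. Indeed, let $u_n\geq1$
satisfy $\log u_n=o(n)$. The function
$\gamma(n)=\inf_{\rho>0}\sup_k(\log u_k+\rho(n-k))$ is concave, nondecreasing
and $o(n)$, so its increments tend to $0$. Thus $B_n=(n+1)e^{\gamma(n)}$
satisfies (ii), and $B_n/u_n\to\infty$.
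\end{rmk}

\section{Uniformly subexponential growth in conservative systems}

With a single initial measure, the ratios $B_{n+1}/B_n$ need not tend to $1$.
The exact constraint on the growth is the following.

\begin{thm}
\label{thm:main}
Let $M_n$ be a positive nondecreasing sequence tending to infinity. The
following are equivalent.
\begin{enumerate}
\item[(i)] There are a conservative map $T$, a probability $P\ll m$, a
    measurable function $f$ and a positive sequence $B_n$ with running maximum
    $M_n$, such that $S_nf/B_n$ converges in distribution under $P$ to a real
    random variable $Z$ which is not almost surely $0$.
\item[(ii)] The sequence $M_n$ is uniformly subexponential.
\item[(iii)] There are an invertible conservative ergodic measure-preserving
    map $T$, a probability $P\ll m$ and a measurable function $f$ such that
    $S_nf/M_n$ converges in distribution under $P$ to a positive random
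    variable with a density.
\end{enumerate}
\end{thm}

Clearly (iii) implies (i). In this section we fix data as in (i), and we
prove~(ii).

The idea is that a rapidly growing normalization provides a clock. If
$B_{n+j}$ is much larger than $B_j$, then $S_nf(T^jx)=S_{n+j}f(x)-S_jf(x)$ is
of order $B_{n+j}$ with probability bounded from below. Hence, by evaluating
the single function $S_nf$ at the point $T^jx$, one can guess the time $j$. In
a conservative system, only few times can be told apart in this way.

To quantify this, let $\theta\in(0,1)$ and let $I\subset\N$ be a nonempty
finite interval. Denote by $D_\theta(I)$ the largest cardinality of a set
$J\subset I$ for which there are pairwise disjoint measurable sets
$(A_j)_{j\in J}$ with $P(T^{-j}A_j)\geq\theta$ for all $j\in J$. This number
is at least $1$, and it does not depend on $f$.

\begin{thm}
\label{thm:quant}
In the situation of Theorem~\ref{thm:main}(i), let $0<\theta<\Pbb(Z\neq0)$.
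There is a constant $C\geq1$ such that, for all $n$ and all nonempty intervals
of integers $I\subset[0,n]$,
\[
  M_{n+\#I}\leq C^{D_\theta(I)}M_n.
\]
\end{thm}

We need to know first that $M_n$ does not make large jumps. This is
\cite[Lemma~2.3]{G}. We recall Gou\"ezel's argument, since it also gives the
second assertion below.

\begin{lem}
\label{lem:ratio}
There is $C_0\geq1$ with $M_{n+1}\leq C_0M_n$ for all $n$. If $Z$ is bounded,
then $M_{n+1}/M_n\to1$.
\end{lem}

\begin{proof}
Take $a>0$ such that $\epsilon=\Pbb(\abs{Z}>a)/4$ is positive, and let
$H=\{\dd P/\dd m>0\}$. By conservativity, there is $K$ such that the points
with no visit to $H$ at times $1,\dotsc,K$ have $P$-measure less than
$\epsilon$. Choose $R$ with $P(\max_{k\leq K}\abs{S_kf}>R)<\epsilon$.

The finite measures $U\mapsto P(T^{-k}(U\cap H))$ are absolutely continuous
with respect to $P$. Hence there is $\delta>0$ such that $P(U)<\delta$ implies
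$P(T^{-k}(U\cap H))<\epsilon/K$ for $1\leq k\leq K$. Take $L$ with
$\Pbb(\abs{Z}\geq L)<\delta$.

For large $n$, the sets $U_k=\{\abs{S_{n-k}f}\geq LB_{n-k}\}$,
$1\leq k\leq K$, satisfy $P(U_k)<\delta$, while
$P(\abs{S_nf}>aB_n)>3\epsilon$. We can then find $x$ and $k\in[1,K]$ with
$\abs{S_nf(x)}>aB_n$, $\abs{S_kf(x)}\leq R$ and $T^kx\in H\setminus U_k$. This
gives $aB_n\leq R+LM_{n-1}$, and so
$\limsup M_n/M_{n-1}\leq\max(1,L/a)$. When $Z$ is bounded, any
$0<a<\norm{Z}_\infty<L$ can be used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\epsilon>0$ satisfy $\theta+\epsilon<\Pbb(Z\neq0)$. By convergence in
distribution and tightness, there are $L\geq1$ and $n_0$ such that
\begin{align*}
  P(\abs{S_jf}>LB_j)&\leq\epsilon &&\text{for all }j\geq0,\\
  P(B_j/L<\abs{S_jf}<LB_j)&\geq\theta+\epsilon &&\text{for all }j\geq n_0.
\end{align*}
The finitely many pairs $(n,I)$ with $n<n_0$ can be absorbed in $C$. So let
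$n\geq n_0$, and write $I=\{a+1,\dotsc,a+k\}$. For $1\leq i\leq k$, put
\[
  A_{a+i}=\{B_{n+i}/(2L)<\abs{S_{n-a}f}<2LB_{n+i}\}.
\]
We have $S_{n-a}f\circ T^{a+i}=S_{n+i}f-S_{a+i}f$, and $B_{a+i}\leq M_n$.
Therefore
\begin{equation}
\label{eq:clock}
  B_{n+i}\geq2L^2M_n\quad\Longrightarrow\quad P(T^{-(a+i)}A_{a+i})\geq\theta.
\end{equation}

Let $\Gamma=4L^2C_0$, and define the integer $r\geq0$ by
$\Gamma^r\leq M_{n+k}/M_n<\Gamma^{r+1}$. For $1\leq s\leq r$, let $i_s\in[1,k]$
be the first index with $M_{n+i_s}\geq\Gamma^sM_n$. By Lemma~\ref{lem:ratio},
\[
  \Gamma^sM_n\leq B_{n+i_s}<C_0\Gamma^sM_n.
\]
Thus $B_{n+i_{s+1}}>4L^2B_{n+i_s}$, so the indices $i_s$ are distinct and the
sets $A_{a+i_s}$ are disjoint. As~\eqref{eq:clock} applies to each of them,
$r\leq D_\theta(I)$. Finally,
$M_{n+k}/M_n\leq\Gamma^{D_\theta(I)+1}\leq\Gamma^{2D_\theta(I)}$.
\end{proof}

It remains to bound $D_\theta$. Let $h_j$ be the density of $T^j_*P$ with
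respect to $m$, and set
\[
  W(k)=\int\max_{0\leq j<k}h_j\dd m=\sup\sum_{j=0}^{k-1}P(T^{-j}A_j),
\]
where the supremum is over pairwise disjoint sets $A_0,\dotsc,A_{k-1}$. Then
$D_\theta([0,k))\leq W(k)/\theta$. The next lemma is a uniform version of
\cite[Lemma~2.4]{G}, and rests on the same idea. For invertible maps it is due
to Samorodnitsky~\cite{Sam}.

\begin{lem}
\label{lem:W}
One has $W(k)=o(k)$.
\end{lem}

\begin{proof}
By conservativity, $\sum_jh_j=\infty$ almost everywhere on $\{h_0>0\}$ (see
\cite[\S1.3]{Aa}). Given $\epsilon>0$, dominated convergence provides $K$ with
$\int(h_0-\epsilon\sum_{i<K}h_i)^+\dd m\leq\epsilon$. Then, for every
measurable set $U$,
\[
  P(U)\leq\epsilon+\epsilon\sum_{i<K}P(T^{-i}U).
\]
Apply this to $U=T^{-j}A_j$, where the $A_j$ are disjoint, and sum over $j$:
\[
  \sum_{j<k}P(T^{-j}A_j)
  \leq\epsilon k+\epsilon\sum_{l<k+K}\,\sum_{j<k}P(T^{-l}A_j)
  \leq\epsilon(2k+K).\qedhere
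\]
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}]
Fix $\theta$ and $C$ as in Theorem~\ref{thm:quant}, and let $\rho>0$. By
Lemma~\ref{lem:W}, there is $k_0\geq1$ with
$C^{W(k_0)/\theta}\leq e^{\rho k_0}$. Taking $I=[0,k_0)$, we get
$M_{n+k_0}\leq e^{\rho k_0}M_n$ for all $n\geq k_0$. Any interval $[n,n+k]$
splits into blocks of this type and at most $2k_0$ unit steps. By
Lemma~\ref{lem:ratio}, $M_{n+k}\leq C_0^{2k_0}e^{\rho k}M_n$ for all $n$
and $k$.
\end{proof}

\begin{rmk}
For a given system, Theorem~\ref{thm:quant} can give much stronger bounds,
valid for all measurable $f$. With $I_n=(n,2n]$, two applications of the
theorem give
\[
  M_{4n}\leq C^{2D_\theta(I_n)}M_{2n}.
\]
Fix $0<\theta'<\theta$. If a finite measure $Q_n$ satisfies
$P(T^{-j}U)\leq\theta'+Q_n(U)$ for all $j\in I_n$ and all $U$, then
$D_\theta(I_n)\leq Q_n(X)/(\theta-\theta')$. Here are three examples.
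\begin{enumerate}
\item If $m$ is an invariant probability, a fixed multiple of $m$ can serve as
    $Q_n$. One recovers the polynomial bound of \cite[Proposition~1.1]{G}.
\item Let $T$ be the one-sided shift of the simple random walk on $\Z^d$,
    $d\leq2$. Let $P_v$ be the law of the walk started at $v$, and $P=P_0$. By
    the local limit theorem, one can take
    $Q_n=Rn^{-d/2}\sum_{\abs{v}\leq R\sqrt n}P_v$ for a large constant $R$.
    This measure has bounded mass, so $B_n$ is again bounded by a polynomial.
\item Consider the Markov chain of \cite[Section~3]{G}, started at $0$, and
    let $P_v$ be the law of its future given that its present height is $v$.
    By \cite[Lemma~3.1]{G}, the height at time $j$ equals $v$ with probability
    $\sim1/((j-v)\log v)$ when $v$ and $j-v$ tend to infinity. Let
    $0<\gamma<\theta'$. For large $j$, the heights $v\in[j/2,j-j^\gamma]$ have
    total probability $1-\gamma+o(1)$, and each has probability at most
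    $j^{-\gamma}$. So $Q_n=n^{-\gamma}\sum_{v\leq2n}P_v$ is suitable for large
    $n$, and $\log M_n=O(n^{1-\gamma})$. Letting $\gamma$ approach
    $\Pbb(Z\neq0)$, we obtain
    \[
      \log M_n\leq n^{\Pbb(Z=0)+o(1)}.
    \]
    The exponent is attained by \cite[Theorem~3.3]{G}. In particular, the atom
    of mass $\alpha$ in that theorem cannot be reduced by changing $f$.
\end{enumerate}
\end{rmk}

\begin{rmk}
By Lemma~\ref{lem:ratio}, the limit in Theorem~\ref{thm:main}(iii) has to be
unbounded unless $M_{n+1}/M_n\to1$. Likewise, $f$ has to change sign: the
normalizing sequences of nonnegative functions are exactly the sequences
$B_n\to\infty$ with $B_{n+1}\sim B_n\sim M_n$.

Sufficiency follows from Proposition~\ref{prop:strong}. Conversely, let
$f\geq0$. If $B_i\geq cB_n$ with $c>1$ and $i\leq n$, for arbitrarily large
$i$, then $S_if\leq S_nf$ would give $\Psi(c)\leq\Psi(1)$. Hence
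$B_n\sim M_n$, and $B_{n+1}/B_n$ is bounded. Consider a subsequence along which
$B_{n+1}/B_n\to c$ and $\arctan(S_nf/B_n)$ has a weak-$*$ limit $\phi$ in
$L^\infty(m)$. Since $S_nf\circ T=S_{n+1}f-f\geq S_nf-f$, we have
$\phi\circ T\geq\phi$. By conservativity, $\phi\circ T=\phi$. Integrating with
respect to $P$ gives $\Psi(c)=\Psi(1)$, so $c=1$.
\end{rmk}

\begin{rmk}
\label{rmk:nonmonotone}
Without monotonicity, the order of magnitude of a sequence does not determine
whether it is normalizing. Let $(e_n)$ be a sequence of $1$'s and $2$'s in
which every finite word occurs infinitely often. Then $n+1$ is normalizing,
but $B_n=(n+1)e_n$ is not.

Indeed, suppose that $S_nf/B_n\to Z$, with $Z$ not almost surely $0$. As
$\Psi(1)\neq\Psi(2)$, there is a bounded continuous $\psi$ with
$\E\psi(Z)=-1$ and $\E\psi(2Z)=1$. Fix signs $u_0,\dotsc,u_{k-1}$, and let
$n\to\infty$ along the integers such that $2e_{n+j}-3=u_j$ for all $j<k$. Then
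$\int\psi(S_nf/n)h_j\dd m\to u_j$, whence
$k\leq\norm{\psi}_\infty\int\abs{\sum_{j<k}u_jh_j}\dd m$. Averaging over the
signs and using the Cauchy--Schwarz inequality twice, we get
\[
  k\leq\norm{\psi}_\infty\int\Bigl(\sum_{j<k}h_j^2\Bigr)^{1/2}\dd m
  \leq\norm{\psi}_\infty\sqrt{kW(k)}.
\]
For large $k$, this contradicts Lemma~\ref{lem:W}.
\end{rmk}

\section{A limit theorem for every uniformly subexponential sequence}
\label{sec:construction}

We now prove that (ii) implies (iii) in Theorem~\ref{thm:main}. The function
$f$ will be a coboundary $g\circ T-g$, and we will prescribe the law of
$g\circ T^n$ exactly, for every $n$.

\begin{thm}
\label{thm:exact}
Let $M_n$ be uniformly subexponential. There are an invertible conservative
ergodic measure-preserving map $T$ of a $\sigma$-finite space $(X,m)$, a
probability $P\ll m$, a measurable function $g:X\to(0,\infty)$ and a positive
random variable $Z$ with a density, such that, for every $n\geq0$, the law of
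$g\circ T^n$ under $P$ is the law of $M_nZ$.
\end{thm}

If $M_n\to\infty$ and $f=g\circ T-g$, then
$S_nf/M_n=g\circ T^n/M_n-g/M_n$ tends to $Z$ under $P$. So this result
completes the proof of Theorem~\ref{thm:main}.

The difficulty is that, by conservativity, one point of the space is reached
from the support of $P$ at many different times. Two such times $k$ and $l$
call for different sizes of $g$ at this point. We settle the conflict in favor
of the time which is close to a place where $M$ increases noticeably. Such
times are rare, since $M$ is uniformly subexponential. As a result, for a given
$k$ there is at most one scale of $\abs{k-l}$ at which the conflict causes a
significant error, and averaging over many scales makes the error small. It is
then cancelled exactly on a part of the space that has been kept in reserve.

\medskip

We begin with the choice of the scales and of $Z$. For $k\in\Z$, let
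$\beta_k=\log M_{\max(k,0)}$, and write
\[
  \sigma(N)=\sup_{k\in\Z}(\beta_{k+N}-\beta_k),\qquad
  \omega_R(k)=\beta_{k+R}-\beta_{k-R}.
\]
The function $\sigma$ is finite and nondecreasing, and $\sigma(N)=o(N)$. Once
an integer $N_j\geq1$ has been chosen, we put
\begin{gather*}
  s_j=1+\sigma(2N_j),\qquad U_j=\{k\in\Z:\omega_{2N_j}(k)>1/j\},\\
  K_j=\sup_{t\in\R}\#\{k\in U_j:\beta_k\in[t-1,t]\}.
\end{gather*}
The number $K_j$ is finite. Indeed, for the integers $k$ being counted, the
intervals $(\beta_{k-2N_j},\beta_{k+2N_j}]$ have length more than $1/j$, and
they lie in a common interval of length $2s_j$. Since $\beta$ is
nondecreasing, they are disjoint when $k$ runs through a residue class modulo
$4N_j$. Thus $K_j\leq8jN_js_j$.

Let $c_j=j^{-1/2}-(j+1)^{-1/2}$. Take $N_1=1$. For $j\geq2$, use
$\sigma(N)=o(N)$ to choose $N_j\geq2N_{j-1}$ so large that
\begin{equation}
\label{eq:Nj}
  4e^2K_{j-1}s_j\leq c_jN_j/j.
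\end{equation}
The numbers $s_j$ and the sets $U_j$ are then nondecreasing in $j$. Define
probability densities on $\R$ by
\begin{gather*}
  p_j(y)=\frac{e^{-\abs{y}/s_j}}{2s_j},\qquad p=\sum_{j\geq1}c_jp_j,\\
  \lambda_k(y)=p(y-\beta_k),\qquad
  \lambda_{k,l}=\frac{\min(\lambda_k,\lambda_l)}{\int\min(\lambda_k,\lambda_l)}.
\end{gather*}
We let $\log Z$ have density $p$. Our goal is thus to give $\log g\circ T^n$
the density $\lambda_n$. All inequalities between densities below are
pointwise on $\R$.

\begin{lem}
\label{lem:densities}
Let $k,l\in\Z$ and $j\geq2$.
\begin{enumerate}
\item[(a)] Both $\lambda_l$ and $\lambda_{k,l}$ lie between
    $e^{-\abs{\beta_k-\beta_l}}\lambda_k$ and
    $e^{\abs{\beta_k-\beta_l}}\lambda_k$.
\item[(b)] If $\abs{k-l}\leq2N_j$, then $\lambda_{k,l}\leq e\sqrt j\,\lambda_k$.
\item[(c)] The set $V=\{l\in U_{j-1}:\abs{l-k}\leq2N_j\}$ satisfies
    \[
      \sum_{l\in V}\lambda_l\leq\frac{N_j}{j}\lambda_k
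      \qquad\text{and}\qquad \#V\leq\frac{N_j}{j}.
    \]
\end{enumerate}
\end{lem}

\begin{proof}
We have $p_i(y+t)\leq e^{\abs{t}/s_i}p_i(y)$ and $s_i\geq1$, so
$p(y+t)\leq e^{\abs{t}}p(y)$. This gives (a) for $\lambda_l$. It also gives
$e^{-\abs{\beta_k-\beta_l}}\lambda_k\leq\min(\lambda_k,\lambda_l)\leq\lambda_k$,
which implies (a) for $\lambda_{k,l}$.

If $\abs{k-l}\leq2N_j$, then $\abs{\beta_k-\beta_l}\leq s_j-1\leq s_i$ for all
$i\geq j$. Hence
\[
  \min(\lambda_k,\lambda_l)(y)\geq e^{-1}\sum_{i\geq j}c_ip_i(y-\beta_k).
\]
The right-hand side has integral $e^{-1}j^{-1/2}$, and (b) follows.

For (c), fix $y$, and write $z=y-\beta_k$ and $t_l=\beta_l-\beta_k$. The
intervals $[t_l,t_l+1]$, $l\in V$, are contained in $[-s_j,s_j]$, and each
point belongs to at most $K_{j-1}$ of them. Since
$\lambda_l(y)=p(z-t_l)\leq e\int_{t_l}^{t_l+1}p(z-t)\dd t$, we get
\begin{equation}
\label{eq:sumV}
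  \sum_{l\in V}\lambda_l(y)\leq eK_{j-1}\int_{-s_j}^{s_j}p(z-t)\dd t.
\end{equation}
For $i\geq j$, we have $\int_{-s_j}^{s_j}p_i(z-t)\dd t\leq2es_jp_i(z)$. For
$i<j$, we bound this integral by a tail of $p_i$, and we use $s_i\leq s_j$:
\[
  \int_{-s_j}^{s_j}p_i(z-t)\dd t\leq e^{-(\abs{z}-s_j)^+/s_i}
  \leq e^{1-\abs{z}/s_j}=2es_jp_j(z)\leq2es_jp(z)/c_j.
\]
Summing with the weights $c_i$ shows that the integral in~\eqref{eq:sumV} is
at most $4es_jp(z)/c_j$. Together with~\eqref{eq:Nj}, this proves the first
inequality in (c). The second one follows by integration.
\end{proof}

The construction will modify the sequence $(\lambda_k)$ infinitely many times,
so we need a class of sequences which is stable under these modifications. A
sequence $\mu=(\mu_k)_{k\in\Z}$ of positive probability densities is
\emph{admissible} if there is an integer $R\geq1$ such that
\begin{equation}
\label{eq:adm1}
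  \abs{\log(\mu_k/\lambda_k)}\leq R\,\omega_R(k)\qquad\text{for all }k.
\end{equation}
Each function $\omega_R$ is bounded, and $\omega_R$ increases with $R$. Up to
enlarging $R$, condition~\eqref{eq:adm1} is therefore equivalent to
\begin{equation}
\label{eq:adm2}
  R^{-1}\lambda_k\leq\mu_k\leq R\lambda_k
  \quad\text{and}\quad
  \abs{\mu_k-\lambda_k}\leq R\,\omega_R(k)\lambda_k\qquad\text{for all }k.
\end{equation}
The sequence $(\lambda_k)$ is admissible. The next lemma is the key step.

\begin{lem}
\label{lem:split}
Let $(\mu^a)_{a\in\cA}$ be a finite family of admissible sequences,
$(\pi_a)_{a\in\cA}$ a probability vector, and $H>0$. There are a finitely
supported symmetric probability $q$ on $\{d\in\Z:\abs{d}>H\}$, and admissible
sequences $\tilde\mu^a$ and $\mu^{a,b,d}$, for $a,b\in\cA$ and $d$ in the
support of $q$, such that for all $k\in\Z$
\begin{align}
  \label{eq:sym}
  \mu^{a,b,d}_k&=\mu^{b,a,-d}_{k-d},\\
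  \label{eq:mean}
  \mu^a_k&=\frac12\tilde\mu^a_k+\frac12\sum_{b,d}\pi_b\,q(d)\,\mu^{a,b,d}_k.
\end{align}
\end{lem}

\begin{proof}
Fix $R$ such that \eqref{eq:adm1} and~\eqref{eq:adm2} hold for all the
$\mu^a$. Let $J$ be a large integer, with $N_J\geq\max(H,R)$. For
$J<j\leq2J$ and $N_j<\abs{d}\leq2N_j$, set $q(d)=1/(2JN_j)$. These ranges of
$d$ are disjoint, so $q$ is a symmetric probability. For such $j$ and $d$,
write $l=k-d$ and define
\begin{equation}
\label{eq:rule}
  \mu^{a,b,d}_k=
  \begin{cases}
    \mu^a_k&\text{if $k\in U_{j-1}$ and $l\notin U_{j-1}$},\\
    \mu^b_l&\text{if $k\notin U_{j-1}$ and $l\in U_{j-1}$},\\
    \lambda_{k,l}&\text{otherwise.}
  \end{cases}
\end{equation}
This rule is symmetric in $(a,k)$ and $(b,l)$, which is~\eqref{eq:sym}. By
\eqref{eq:adm1} and Lemma~\ref{lem:densities}(a), in each of the three cases
\[
  \abs{\log(\mu^{a,b,d}_k/\lambda_k)}\leq(R+1)\,\omega_{R+\abs{d}}(k).
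\]
So $\mu^{a,b,d}$ is admissible.

We claim that, if $J$ is large enough, then for all $a$, $b$ and $k$
\begin{equation}
\label{eq:dom}
  \sum_dq(d)\mu^{a,b,d}_k\leq\tfrac32\mu^a_k.
\end{equation}
The left-hand side is the average over $j\in(J,2J]$ of the densities
\[
  G_j=\frac1{2N_j}\sum_{N_j<\abs{d}\leq2N_j}\mu^{a,b,d}_k.
\]
By Lemma~\ref{lem:densities}(c) and~\eqref{eq:adm2}, the terms given by the
second line of~\eqref{eq:rule} contribute at most $R\lambda_k/j$ to $G_j$. We
distinguish three cases.

Suppose first that $k\in U_{j-1}$. Then all the terms are equal to $\mu^a_k$,
except those with $l\in U_{j-1}$. By Lemma~\ref{lem:densities}(b) and (c),
there are at most $N_j/j$ exceptional terms, each bounded by
$e\sqrt j\,\lambda_k$. Hence
\[
  G_j\leq\mu^a_k+e\lambda_k/\sqrt j.
\]

Suppose next that $k\notin U_j$, i.e., $\omega_{2N_j}(k)\leq1/j$. The first
line of~\eqref{eq:rule} does not occur. In the third line,
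$\lambda_{k,l}\leq e^{1/j}\lambda_k\leq(1+2/j)\lambda_k$. Moreover,
$\omega_R(k)\leq1/j$, so that $\lambda_k\leq\mu^a_k+R\lambda_k/j$
by~\eqref{eq:adm2}. Hence
\[
  G_j\leq\mu^a_k+(2R+2)\lambda_k/j.
\]

The remaining case is $k\in U_j\setminus U_{j-1}$. It occurs for at most one
value of $j$, and Lemma~\ref{lem:densities}(b) then gives
$G_j\leq(R+e\sqrt j)\lambda_k$.

Averaging over $j$, we obtain
\[
  \sum_dq(d)\mu^{a,b,d}_k\leq\mu^a_k+
  \Bigl(\frac e{\sqrt J}+\frac{2R+2}J+\frac{R+e\sqrt{2J}}J\Bigr)\lambda_k.
\]
As $\lambda_k\leq R\mu^a_k$, this proves~\eqref{eq:dom} for large $J$.

Finally, define $\tilde\mu^a_k$ by~\eqref{eq:mean}. It has integral $1$, and
$\mu^a_k/2\leq\tilde\mu^a_k\leq2\mu^a_k$ by~\eqref{eq:dom}. This gives the
first condition in~\eqref{eq:adm2}. The second one holds, with a larger $R$,
because $\tilde\mu^a$ is an affine combination of finitely many admissible
sequences.
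\end{proof}

We now build a map by cutting and stacking. The columns are paired
independently, which is a classical way to obtain ergodicity
(see~\cite{Sh}); labeled columns are also used in~\cite{AW}.

A \emph{column} is a finite family of disjoint intervals of $\R$ of the same
length, called its levels, indexed by consecutive integers. Their common
length is the width of the column. Each column will carry a \emph{label},
which is an admissible sequence, indexed by all of $\Z$. At stage $0$, there is
one column. It has a single level $A=[0,1)$, with index $0$, and its label is
$(\lambda_k)$.

Suppose that stage $n$ consists of finitely many disjoint columns $a\in\cA_n$,
with widths $w_a$ and labels $\mu^a$. Let $w=\sum_aw_a$ and $\pi_a=w_a/w$.
Apply Lemma~\ref{lem:split}, with $H$ larger than the difference between any
two indices in use. Stage $n+1$ is obtained as follows.
\begin{enumerate}
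\item Cut each column $a$ vertically into a subcolumn of width $w_a/2$, and
    subcolumns $(a,b,d)$ of width $w_a\pi_bq(d)/2$. All levels keep their
    indices.
\item The subcolumn of width $w_a/2$ becomes a new column, with label
    $\tilde\mu^a$.
\item For $d>0$, the subcolumns $(a,b,d)$ and $(b,a,-d)$ have the same width.
    Add $d$ to all the indices of the second one, which places it above the
    first one, and fill the missing indices between them with new intervals.
    The result is a new column, with label $\mu^{a,b,d}$.
\item Add one new level at the top and one at the bottom of every new column.
\end{enumerate}
Let $Y_n$ be the union of the levels of stage $n$, and $Y=\bigcup_nY_n$, with
Lebesgue measure $m_0$. The translations sending each level to the next one in
its column are compatible from stage to stage. Thanks to~(4), they define a
measure-preserving bijection $T_0$ of $Y$. Each level is either contained in
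$A$ or disjoint from it, and each column has a level contained in $A$.

\begin{lem}
\label{lem:ergodic}
Almost every forward orbit of $T_0$ visits $A$, and $T_0$ is conservative and
ergodic.
\end{lem}

\begin{proof}
At each stage, a quarter of every level goes to the subcolumns $(a,b,d)$ with
$d>0$. So almost every point belongs to such a subcolumn at some stage. Its
forward orbit then crosses $(b,a,-d)$, and visits $A$. As $m_0(A)<\infty$,
Maharam's recurrence theorem \cite[Theorem~1.1.7]{Aa} shows that $T_0$ is
conservative.

For ergodicity, we first compare the widths of the columns with the share of
$A$ that they contain. Write the measure of the intersection of $A$ with the
column $a\in\cA_n$ as $\pi_az_a$. Thus $z_a/w$ is the number of levels of $a$
in $A$, and $\sum_a\pi_az_a=1$. Let $v_n=\sum_a\pi_az_a^2$. At the next stage,
the total width is $3w/4$. The column built from $a$ in step~(2) has weight
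$\frac23\pi_a$, and its value of $z$ is $\frac34z_a$. The columns built in
step~(3) with $b$ above $a$ have total weight $\frac13\pi_a\pi_b$, and their
value of $z$ is $\frac34(z_a+z_b)$. Therefore
\[
  v_{n+1}=\tfrac9{16}\bigl(\tfrac23v_n+\tfrac13(2v_n+2)\bigr)
  =\tfrac34v_n+\tfrac38.
\]
Since $v_0=1$, we have $v_n\leq2$ for all $n$.

Let $E$ be an invariant set, and assume that $A\cap E$ and $A\setminus E$ both
have measure at least $3c>0$. The set $E$ fills the same proportion
$\Phi_n(a)$ of all the levels of a column $a\in\cA_n$. We view $\Phi_n$ as a
function on $Y_n$. The levels of stage $n$ have length at most $2^{-n}$, so
$\Phi_n\to1_E$ in $L^1(A)$ by martingale convergence. Put
\begin{align*}
  \cA^+&=\{a\in\cA_n:\Phi_n(a)>2/3,\ z_a\geq c\},\\
  \cA^-&=\{a\in\cA_n:\Phi_n(a)<1/3,\ z_a\geq c\}.
\end{align*}
The columns with $z_a<c$ cover a part of $A$ of measure at most $c$. Hence,
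for large $n$, we have $\sum_{a\in\cA^\pm}\pi_az_a\geq c$. By the
Cauchy--Schwarz inequality, $\sum_{a\in\cA^\pm}\pi_a\geq c^2/2$.

Take $a\in\cA^+$, $b\in\cA^-$ and $d$ in the support of $q$. Each of the
subcolumns $(a,b,d)$ and $(b,a,-d)$ meets $A$ in measure at least
$c\pi_a\pi_bq(d)/2$. The function $\Phi_{n+1}$ is constant on their union, so
$\abs{\Phi_{n+1}-\Phi_n}\geq1/6$ on one of them. Summing over $a$, $b$ and $d$,
we get
\[
  \int_A\abs{\Phi_{n+1}-\Phi_n}\dd m_0\geq\frac c{12}\Bigl(\frac{c^2}2\Bigr)^2
\]
for all large $n$, contradicting the convergence of $\Phi_n$. Thus $E$ or its
complement contains almost all of $A$, and hence almost all of $Y$.
\end{proof}

\begin{lem}
\label{lem:kernel}
There is a measurable family $(\nu_x)_{x\in Y}$ of probability measures on
$\R$ such that, for every $i\in\Z$, the measure $\int_A\nu_{T_0^ix}\dd m_0(x)$
has density $\lambda_i$.
\end{lem}

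\begin{proof}
If $x$ lies in the level of index $k$ of the column $a\in\cA_n$, let
$\nu^i_n(x)$ be the probability with density $\mu^a_{k+i}$. Let us compute
$\nu^i_{n+1}$ on this level. On the half that is used in step~(2), it has
density $\tilde\mu^a_{k+i}$. On the part lying in $(a,b,d)$, it has density
$\mu^{a,b,d}_{k+i}$. This is the definition when $d>0$. When $d<0$, the new
index is $k-d$ and the new label is $\mu^{b,a,-d}$, so the same formula
follows from~\eqref{eq:sym}. By~\eqref{eq:mean}, the average of $\nu^i_{n+1}$
over the level is the value of $\nu^i_n$ there.

Consequently, on each set $Y_{n_0}$, the sequence $(\nu^i_n)_{n\geq n_0}$ is a
martingale with respect to the partitions into levels. Apply the convergence
theorem for bounded martingales to a countable dense set of continuous
functions on $[-\infty,\infty]$. We find that $\nu^i_n(x)$ converges weakly,
for almost every $x\in Y$, to a probability $\nu^i(x)$ on $[-\infty,\infty]$,
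and that $\int_A\nu^i\dd m_0$ is the probability on $\R$ with density
$\lambda_i$.

For large $n$, the point $T_0^ix$ is in the same column as $x$, with index
shifted by $i$. Then $\nu^i_n(x)=\nu^0_n(T_0^ix)$. So $\nu^i=\nu^0\circ T_0^i$
almost everywhere, and $\nu_x=\nu^0(x)$ satisfies the required identity. This
identity shows that $\nu_x$ gives no mass to $\pm\infty$ for almost every $x$
in $\bigcup_{i\in\Z}T_0^iA=Y$.
\end{proof}

It remains to turn the measures $\nu_x$ into a function.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $X=Y\times(0,1)^{\Z}$, with the product $m$ of $m_0$ and of Lebesgue
measures, and let $T$ be the product of $T_0$ and of the shift. This map is
invertible and preserves $m$. Almost every forward orbit visits
$A\times(0,1)^{\Z}$, which has measure $1$, so $T$ is conservative. It is also
ergodic: by a theorem of Furstenberg and Weiss~\cite{FW}, the product of an
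invertible conservative ergodic measure-preserving map with a mildly mixing
probability-preserving automorphism, such as a Bernoulli shift, is ergodic.

Let $P$ be the restriction of $m$ to $A\times(0,1)^{\Z}$, and define $g$ by
\[
  \log g\bigl(x,(u_i)_{i\in\Z}\bigr)=\inf\{t\in\R:\nu_x((-\infty,t])\geq u_0\}.
\]
Conditionally on $x$, the variable $\log g\circ T^n$ has law $\nu_{T_0^nx}$.
By Lemma~\ref{lem:kernel}, its law under $P$ has density $\lambda_n$. For
$n\geq0$, this is the law of $\log M_n+\log Z$.
\end{proof}

\begin{thebibliography}{Sam04}

\bibitem[Aar97]{Aa}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical
Surveys and Monographs, vol.~50, American Mathematical Society, 1997.

\bibitem[AW18]{AW}
J.~Aaronson and B.~Weiss, \emph{Distributional limits of positive, ergodic
stationary processes and infinite ergodic transformations}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{54} (2018), 879--906; arXiv:1604.03218.

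\bibitem[FW78]{FW}
H.~Furstenberg and B.~Weiss, \emph{The finite multipliers of infinite ergodic
transformations}, The structure of attractors in dynamical systems, Lecture
Notes in Math., vol.~668, Springer, 1978, pp.~127--132.

\bibitem[Gou18]{G}
S.~Gou\"ezel, \emph{Growth of normalizing sequences in limit theorems for
conservative maps}, Electron. Commun. Probab. \textbf{23} (2018), no.~99,
1--11. Statements are numbered as in arXiv:1803.11472.

\bibitem[Sam04]{Sam}
G.~Samorodnitsky, \emph{Extreme value theory, ergodic theory and the boundary
between short memory and long memory for stationary stable processes}, Ann.
Probab. \textbf{32} (2004), 1438--1468.

\bibitem[Shi96]{Sh}
P.~C. Shields, \emph{The ergodic theory of discrete sample paths}, Graduate
Studies in Mathematics, vol.~13, American Mathematical Society, 1996.

\bibitem[TW12]{TW}
J.-P. Thouvenot and B.~Weiss, \emph{Limit laws for ergodic processes}, Stoch.
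Dyn. \textbf{12} (2012), 1150012.

\end{thebibliography}

\end{document}
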